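\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\ri{{\rm i}}
\def\li{{\rm Li}}
\def\ee{{\mathbf e}}
\def\bq{\mathbb Q}
\def\br{\mathbb R}
\def\bn{\mathbb N}
\def\bz{\mathbb Z}
\def\bc{\mathbb C}
\def\bh{\mathbb H}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title[Asymptotic transformations are exact]{Asymptotic transformations of bilateral basic hypergeometric series are exact}
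\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linear relations among the formal asymptotic expansions at $q=1$ of convergent bilateral and multilateral basic hypergeometric series with rational parameters lift to exact identities whose coefficients are modular functions. When there is a full set of nondegenerate saddle points, the span of the series over the modular functions has the same dimension as the span of their expansions over $\bc$. Within this class, every pair of companions in the sense of McIntosh therefore comes from an exact transformation, and the expansions at $q=1$ decide modularity. For an arbitrary Nahm sum, we show that a closed expansion at $q=1$ already forces the Bloch class to be torsion.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
\subsection{Background}
Let $\tau$ lie in the upper half-plane $\bh$. We write $\ee(x)=e^{2\pi\ri x}$, $q^\rho=\ee(\rho\tau)$, and
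\[
(y)_\infty=(y;q)_\infty=\prod_{j\ge0}(1-yq^j),\qquad (y)_n=(y;q)_n=\frac{(y)_\infty}{(yq^n)_\infty}\quad(n\in\bz).
\]
For a symmetric matrix $A$ put $A[v]=v\cdot Av$. We abbreviate $w^n=\prod_jw_j^{n_j}$ and $y_+=\max(y,0)$. Functions of one variable act on vectors coordinatewise.

\medskip
Ramanujan's last letter to Hardy (see \cite{Watson}) sorts $q$-series by their behavior as $q=e^{-t}\to1$. The expansion of a theta function is \emph{closed}, meaning that the power series in its exponent terminates. As an unclosed example he gave
\begin{equation}\label{ram}
\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(q)_n^2}\sim\sqrt{\frac{t}{2\pi\sqrt5}}\exp\left(\frac{\pi^2}{5t}+\frac{t}{8\sqrt5}+\cdots\right).
\end{equation}
Zhou \cite{Zhou2} recently confirmed this by a $5$-adic argument. Closure has become the standard necessary condition for the modularity of Nahm sums and related series \cite{Zagier,VZ,Kanade,HB}. It is used to discard candidates, and the surviving series are then treated by separate identities.

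McIntosh \cite{Mc1,Mc2} found that two unclosed series can be \emph{companions}: their quotient is closed. He conjectured several such asymptotic transformations from numerical evidence. Zhou \cite{Zhou1} explained them by an exact transformation. It expresses the bilateral series
\begin{equation}\label{zhou}
\sum_{n\in\bz}z^nq^{\alpha\binom n2}\prod_{1\le s\le r}(x_sq^n)_\infty(y_sq^{1-n})_\infty\qquad(\alpha>r)
\end{equation}
through a multiple series $H_\alpha$ and its twists. For rational $\alpha$ the twists are finite in number and the coefficients are theta functions.

In all these cases an exact identity accounts for an asymptotic one. We ask whether this must always happen. A formal expansion at $q=1$ ignores exponentially small terms, and it has no evident bearing on the other roots of unity. We show that the answer is nevertheless affirmative for the series \eqref{zhou} with rational parameters, and for their analogues in any number of summation variables.

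\subsection{Bilateral series and their asymptotic expansions}
A \emph{datum} $\cD$ consists of a positive definite symmetric integral $g\times g$ matrix $A$, vectors $\ell_1,\dots,\ell_r\in\bz^g$, vectors $\kappa,\beta\in\bq^r$, and a number $\lambda\in\bq$. Put $C=(\ell_s\cdot A^{-1}\ell_{s'})_{s,s'}$ and
\begin{align*}
\psi(x;W)&=\prod_{1\le s\le r}(x_sq^{\beta_s}W^{\ell_s})_\infty,\\
L(u)&=q^\lambda\sum_{n\in\bz^g}q^{A[n]/2}\,\ee(n\cdot Au)\,\psi\big(\ee(\kappa);\ee(u+n\tau)\big),\\
H(x;\tau)&=q^\lambda\sum_{i\in\bn_0^r}q^{-C[i]/2}\prod_{1\le s\le r}\frac{(-x_s)^{i_s}q^{\binom{i_s}2+\beta_si_s}}{(q)_{i_s}}.
\end{align*}
We call $\cD$ \emph{convergent} if
\begin{equation}\label{conv}
Q(v):=A[v]-\sum_s(\ell_s\cdot v)_+^2>0\qquad\text{for all }v\in\br^g\setminus\{0\}.
\end{equation}
Let $\nu$ run over representatives of $\bz^g/A\bz^g$. Put $\kappa^\nu_s=\kappa_s+\ell_s\cdot A^{-1}\nu$ and $H_\nu(\tau)=H(\ee(\kappa^\nu);\tau)$. For a convergent datum, Zhou's transformation takes the form
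\begin{equation}\label{theta}
L(u)=\frac1{\det A}\sum_\nu H_\nu(\tau)\,\vartheta_\nu(u,\tau),\qquad
\vartheta_\nu(u,\tau)=\sum_{n\in\bz^g}q^{A^{-1}[n]/2}\,\ee\big(n\cdot(u-A^{-1}\nu)\big).
\end{equation}
Let $\cK$ be the field of all modular functions for congruence subgroups, and set
\[
\cV(\cD)=\sum_\nu\cK H_\nu .
\]
By \eqref{theta}, this space contains the bilateral series $q^{A[\mu]/2}L(\mu\tau+\mu')/\eta(\tau)^g$ for all $\mu,\mu'\in\bq^g$, where $\eta$ is Dedekind's function.

\medskip
A \emph{saddle point} of a datum is a point $w\in(\bc^\times)^g$ such that the numbers $X_s=\ee(\kappa_s)w^{\ell_s}$ differ from $1$ and
\begin{equation}\label{saddle}
w^{An}=\prod_s(1-X_s)^{\ell_s\cdot n}\quad(n\in\bz^g),\qquad
\delta:=\det\Big(I+C\operatorname{diag}\frac{X_s}{1-X_s}\Big)\ne0.
\end{equation}
Thus saddle points are nondegenerate by definition, and hence algebraic. A convergent datum has at most $\det A$ of them (see Section \ref{sec23}). We call it \emph{regular} if it has exactly $\det A$.

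Write $q=e^h$. The expansion at $w$ is the formal Gaussian integral
\[
\Phi_w(h)=\mathrm{const}\cdot\int\exp\Big(\lambda h+\frac{A[v]}{2h}+\sum_s\sum_{n\ge0}\frac{B_n(\beta_s)}{n!}\li_{2-n}(X_se^{\ell_s\cdot v})h^{n-1}\Big)\,dv
\]
at $v=0$. Here $B_n$ is the Bernoulli polynomial, the terms of degree at most one in $v$ are deleted from the coefficient of $1/h$, and $\Phi_w(0)=1$. The coefficients of $\Phi_w$ are polynomials over $\bq$ in $\delta^{-1}$ and the $(1-X_s)^{-1}$. The saddle point contributes $e^{V_w/h}J_w\Phi_w(h)$, where
\begin{equation}\label{VJ}
V_w=\sum_s\li_2(X_s)+\tfrac12C[\log(1-X)],\qquad J_w=\delta^{-1/2}\prod_s(1-X_s)^{1/2-\beta_s}.
\end{equation}
We continue $\li_2(X_s)$ and $\log(1-X_s)$ along a common path, so that $V_w$ is defined modulo $\pi^2\bq$. Let $\cW(\cD)$ be the $\bc$-span of the $\Phi_w$. A series in $1+h\bc[[h]]$ is \emph{closed} if its logarithm is a polynomial.

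\medskip
The following examples show the scope of these definitions.
\begin{enumerate}
\item Split \eqref{zhou}, with $\alpha=a/b$, into residue classes modulo $b$. This gives $g=1$, $A=ab$ and $\ell_s=\pm b$. Condition \eqref{conv} becomes $\alpha>r$, and the $H_\nu$ are the twists of $H_\alpha$.
\item Let $z$ be a root of unity, and let $\alpha>0$ and $\rho$ be rational with $\alpha\ne1$. Then McIntosh's series $\sum_{n\ge0}z^nq^{\alpha n^2/2+\rho n}/(q)_n$ lies in $\cV(\cD)$ for a datum with $g=r=1$, $A=ab$, $\ell_1=b$ and $a>b$. This datum is regular, since $\delta=0$ would give $a^a=b^b(a-b)^{a-b}$.
\item A Nahm sum $\sum_{n\in\bn_0^g}q^{M[n]/2+\rho\cdot n}/\prod_s(q)_{n_s}$, with $M$ rational and positive definite and $\rho\in\bq^g$, has the datum $A=m^2M$, $(\ell_1,\dots,\ell_g)=mI$, where $m$ is a denominator of $M$. For suitable $\beta$ and $\lambda$, its asymptotic series at $q=1$ is $\Phi_w$ at the positive saddle point \cite{VZ}. This datum need not be convergent.
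\end{enumerate}
Under direct sums of data, the $H_\nu$ and the $\Phi_w$ multiply, and convergence and regularity are preserved. The \emph{trivial datum} $g=A=1$, $r=0$ has $H_0=q^\lambda$ and $\Phi=e^{\lambda h}$.

\subsection{Asymptotic and exact transformations}
Our first theorem lifts arbitrary linear relations.

\begin{theorem}\label{main1}
Let $\cD_1,\dots,\cD_k$ be convergent data, and let $w_i$ be a saddle point of $\cD_i$. Then there are nonzero functions $G_i\in\cV(\cD_i)$ such that, for all $a_1,\dots,a_k\in\bc$,
\[
\sum_ia_i\Phi_{w_i}(h)=0\ \text{ in }\bc[[h]]\quad\Longleftrightarrow\quad\sum_ia_iG_i(\tau)=0\ \text{ on }\bh .
\]
If the $\Phi_{w_i}$ form a minimal linearly dependent family, then the $V_{w_i}$ are congruent modulo $\pi^2\bq$.
\end{theorem}

For regular data, the exact and the asymptotic relations give the same dimension count.

\begin{theorem}\label{main2}
For regular data $\cD_1,\dots,\cD_k$, we have
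\[
\dim_{\cK}\big(\cV(\cD_1)+\dots+\cV(\cD_k)\big)=\dim_{\bc}\big(\cW(\cD_1)+\dots+\cW(\cD_k)\big).
\]
\end{theorem}

The third theorem does not require \eqref{conv}, so it applies to every Nahm sum.

\begin{theorem}\label{main3}
Let $w$ and $w'$ be saddle points of two arbitrary data.
\begin{enumerate}
\item[(i)] If $\Phi_w/\Phi_{w'}$ is closed, then it equals $e^{\rho h}$ with $\rho\in\bq$.
\item[(ii)] If $\Phi_w$ is closed, then $J_w$ lies in a cyclotomic field, and a nonzero multiple of $\sum_s[X_s]$ vanishes in the Bloch group of a number field.
\end{enumerate}
\end{theorem}

By (i), an irrational linear coefficient, or one nonzero coefficient of higher degree, forces infinitely many nonzero coefficients. The nontermination in \eqref{ram} thus follows from the irrationality of $1/(8\sqrt5)$. For that particular series, \cite{Zhou2} gives finer information. Calegari, Garoufalidis and Zagier \cite{CGZ} proved the torsion statement for modular Nahm sums. Part (ii) replaces modularity by a formal condition at $q=1$.

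\medskip
The three theorems answer the question about companions as follows.

\begin{corollary}\label{cor1}
Let $w_1,w_2$ be saddle points of convergent data $\cD_1,\cD_2$, and suppose that $\Phi_{w_1}/\Phi_{w_2}$ is closed. Then $V_{w_1}-V_{w_2}\in\pi^2\bq$, and $\cV(\cD_1)\cap q^\rho\cV(\cD_2)\ne0$ for some $\rho\in\bq$.

Suppose also that both data are regular, and that the vectors $X$ at the saddle points of $\cD_1$ are conjugate over the field generated by the $\ee(\kappa_s)$ of the two data. Then
\[
L^{\cD_1}(u)=q^\rho\sum_\nu\Theta_\nu(u,\tau)\,H^{\cD_2}_\nu(\tau),
\]
where each $\Theta_\nu$ is a $\cK$-linear combination of the theta functions of $\cD_1$.
\end{corollary}

Likewise, the necessary condition for modularity becomes sufficient.

\begin{corollary}\label{cor2}
For a regular datum, all the $H_\nu$ are modular functions if and only if $\Phi_w=1$ at every saddle point. If the vectors $X$ are conjugate over $\bq(\ee(\kappa))$, then the $H_\nu$ are modular up to a common rational power of $q$ if and only if one $\Phi_w$ is closed.
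\end{corollary}

Applying Theorem \ref{main2} to products, we can also treat algebraic relations.

\begin{corollary}\label{cor3}
For finitely many regular data, the transcendence degree of all the $H_\nu$ over $\cK$ equals the transcendence degree of all the $\Phi_w$ over $\bc$.
\end{corollary}

\begin{remark}
The rationality of the parameters is essential to our proofs. We do not prove Theorems \ref{main1} and \ref{main2} for data that violate \eqref{conv}. Theorem \ref{main1} also does not assert that $G_i$ is asymptotic to $\Phi_{w_i}$.
\end{remark}

The proof of Theorems \ref{main1} and \ref{main2} has three steps. First, we carry a relation at $q=1$ to the roots of unity of large prime order $p$. This uses the Frobenius gluing of Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}, whose argument we adapt to rational quadratic forms in Lemma \ref{dwork}. Second, we realize the expansions at roots of unity through integrals of Faddeev's quantum dilogarithm that are analytic across the real axis. The factorization of such integrals and their behavior at rational points come from work of Garoufalidis with Kashaev, Zagier and Wheeler \cite{GK1,GK2,GZ2,GW}; see also \cite{GRW}. These two steps give exact relations that still contain unknown $p$th roots of unity. In the third step we remove them, by making many denominators prime simultaneously and applying Kummer theory.

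\medskip
Section \ref{sec2} contains the asymptotic analysis. Sections \ref{sec3} and \ref{sec4} carry out the first two steps. Section \ref{sec5} proves Theorems \ref{main1} and \ref{main2}, and Section \ref{sec6} proves Theorem \ref{main3} and the corollaries.

\section{Asymptotic analysis}\label{sec2}
We fix an even integer $N_0>0$ such that $N_0/(2\det A)$, $N_0\kappa$, $N_0\beta$ and $N_0\lambda$ are integral for all data under consideration.

\subsection{Convergence}
Comparison of a sum with an integral gives, for $|q|=e^{-t}$, $0<\varepsilon\le1$ and $y\in\br$,
\begin{equation}\label{bound}
\log(-\varepsilon e^y|q|;|q|)_\infty\le\frac1t\int_{-\infty}^y\log(1+\varepsilon e^s)\,ds\le\frac{\frac12y_+^2+\varepsilon(1+|y|)}t .
\end{equation}

\begin{lemma}\label{lemconv}
For a convergent datum, $H(x;\tau)$ is entire in $x$, and \eqref{theta} holds. Moreover, $|H_\nu(\tau)|\le\exp(O(1/\im\tau))$ for $\im\tau\le1$.
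\end{lemma}

\begin{proof}
Let $i\in\br^r_{\ge0}$ be nonzero, and put $v=A^{-1}\sum_si_s\ell_s$. Then
\[
C[i]=A[v]=\sum_si_s\,\ell_s\cdot v\le|i|\,\big(A[v]-Q(v)\big)^{1/2}.
\]
Hence $C[i]<|i|^2$. Together with $|(q)_n|\ge(|q|;|q|)_\infty$, this gives the convergence and the bound.

For \eqref{theta} we argue as in \cite{Zhou1}. Expand $\psi=\sum_m\psi_mW^m$ by Euler's identity, so that $H=q^\lambda\sum_m\psi_mq^{-A^{-1}[m]/2}$. By \eqref{bound} and \eqref{conv} we may rearrange the series for $L$ into
\[
L(u)=q^\lambda\sum_m\psi_mq^{-A^{-1}[m]/2}\sum_{n\in m+A\bz^g}q^{A^{-1}[n]/2}\,\ee(n\cdot u).
\]
The inner sum equals $(\det A)^{-1}\sum_\nu\ee(m\cdot A^{-1}\nu)\vartheta_\nu(u,\tau)$.
\end{proof}

\subsection{Expansions at roots of unity}
In this subsection the datum is arbitrary. For variables $Y_1,\dots,Y_r$, put
\[
X_s=1-Y_s^{N_0},\qquad w^n=\prod_sY_s^{N_0\,n\cdot A^{-1}\ell_s},\qquad x_s=X_sw^{-\ell_s},\qquad S=\bz[1/N_0][Y^{\pm1},\delta^{-1}].
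\]
The Jacobian of $Y\mapsto x$ is a unit times $\delta$, so $S$ is \'etale over $\bz[1/N_0][x]$. Inverting this map at $Y=(1,\dots,1)$, we regard $S$ as a subring of $\bz[1/N_0][[x]]$. The formulas of Section \ref{sec1} now define $V(x)$, $J(x)$ and $\Phi(x,h)$. The series $\Phi$ has coefficients in $S\otimes\bq$, and $J^2$ is a unit of $S$. We write $\Psi=J\Phi$.

Let $m\ge1$, let $b\in N_0\bz$ be prime to $m$, and put $\zeta^\rho=\ee(\rho b/m)$. The Gauss sum $\mathfrak g=\sum_{j\in(\bz/m)^g}\zeta^{A[j]/2}$ is nonzero. In the next lemma $X$, $w$ and $\delta$ are evaluated at $x^m=(x_1^m,\dots,x_r^m)$. We put $z=w^{1/m}$, $y_s=\zeta^{\beta_s}x_sz^{\ell_s}$, and
\[
U(z)=\prod_s\prod_{0<l<m}(1-\zeta^ly_s)^{-l/m},\qquad\chi_j(z)=\frac{\zeta^{A[j]/2}z^{Aj}}{\prod_s(y_s;\zeta)_{\ell_s\cdot j}} .
\]
Let $S_m$ be the ring generated over $\bq(\zeta)[x]$ by the series $f(x^m)$ with $f\in S$. For the corresponding expansion of Nahm sums, see \cite{GZ1}.

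\begin{lemma}\label{lemroot}
Let $h\to0$ in a narrow sector about the negative real axis. Coefficientwise in $x$, we have
\begin{equation}\label{asy}
H\Big(x;\frac bm+\frac h{2\pi\ri}\Big)\sim\exp\Big(\frac{V(x^m)}{m^2h}\Big)\Psi_\zeta(x,h),
\end{equation}
where
\begin{equation}\label{psiz}
\Psi_\zeta(x,h)=\frac{\zeta^\lambda\, U(z)}{\mathfrak g\sqrt\delta}\prod_s(1-X_s)^{\frac12-\frac{\beta_s}m}\sum_{j\in(\bz/m)^g}\chi_j(z)Z(\zeta^jz,h)
\end{equation}
for some $Z(z,h)\in1+hS_m[z^{\pm1}][[h]]$. For $m=1$ we have $\Psi_\zeta=\Psi$. The coefficients of $(\Psi_\zeta/J(x^m))^m$ lie in $S_m$. If the datum is convergent, then \eqref{asy} holds uniformly for small $x$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean over $v\in\br^g$ with weight $e^{A[v]/2h}$. We have $\langle e^{n\cdot v}\rangle=e^{-hA^{-1}[n]/2}$ and $\sum_j\zeta^{A[j]/2+j\cdot n}=\mathfrak g\,\zeta^{-A^{-1}[n]/2}$. Therefore, coefficientwise in $x$,
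\[
H=q^\lambda\mathfrak g^{-1}\sum_j\zeta^{A[j]/2}\big\langle\psi(x;\zeta^je^v)\big\rangle .
\]
Restricting the integrals to $|v|\le1$ changes each coefficient by an exponentially small amount.

Suppose that the datum is convergent and that $|x_s|\le\varepsilon$. Then \eqref{bound} bounds the integrand, even with absolute values taken termwise, by
\[
\exp\Big(\frac{-c_0|v|^2+O(\varepsilon)(1+|v|)}{|h|}\Big),
\]
with $c_0>0$ independent of $\varepsilon$. Since $V(x^m)=O(\varepsilon)$, the identity then holds for small $x$, and the region $|v|>1$ is uniformly negligible.

For $|v|\le1$ we use the expansion, uniform for small $y$,
\[
\log(yq^{\beta_s})_\infty\sim\sum_{0\le l<m}\sum_{n\ge0}\frac{B_n((l+\beta_s)/m)}{n!}\li_{2-n}(\zeta^{l+\beta_s}y)(mh)^{n-1}.
\]
The coefficient of $1/h$ in the exponent of the integrand is $\frac12A[v]+m^{-2}\sum_s\li_2(x_s^me^{m\ell_s\cdot v})$. This is a small holomorphic perturbation of $\frac12A[v]$. Its critical point is $e^v=z$, with value $V(x^m)/m^2$ and Hessian determinant $\delta\det A$. Laplace's method applies uniformly in $x$. It gives \eqref{psiz} with $\zeta^{A[j]/2}U(\zeta^jz)$ in place of $U(z)\chi_j(z)$. These two expressions agree, because replacing $y_s$ by $\zeta y_s$ multiplies $U$ by $(1-X_s)^{1/m}/(1-y_s)$.

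Finally, in the ring $S_m[z]/(z_1^m-w_1,\dots,z_g^m-w_g)$ we have, for $n\in\bz^g$,
\[
\chi_{mn}=1,\qquad\chi_{j+n}(z)=\chi_n(z)\chi_j(\zeta^nz),\qquad U(\zeta^nz)^m=U(z)^m\chi_n(z)^m .
\]
So $(\Psi_\zeta/J(x^m))^m$ is invariant under all the substitutions $z\mapsto\zeta^nz$, and its coefficients lie in $S_m$.
\end{proof}

\subsection{Deformation and the dual series}\label{sec23}
Now let the datum be convergent. We replace $\kappa$ by $\kappa+\xi$, with $\xi$ in the closure of
\[
\Xi=\{\xi\in\bc^r:\ \re\xi_s>0,\ \im\xi_s>0\text{ for all }s\}.
\]
Suppose first that $|\ee(\xi_s)|\le\varepsilon$, with $\varepsilon$ small. For a solution $w$ of the equations in \eqref{saddle}, put $v=\log|w|$. Then $A[v]=\sum_s(\ell_s\cdot v)\log|1-X_s|$, which gives $Q(v)=O(\varepsilon|v|)$. Hence $v$ and the $X_s$ are small. By the implicit function theorem there are exactly $\det A$ solutions, namely
\begin{equation}\label{small}
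\ee(A^{-1}\nu)\,w(x),\qquad x=\ee(\kappa^\nu+\xi).
\end{equation}

The variety of pairs $(\ee(\xi),w)$ solving the equations has pure dimension $r$, as one sees in the coordinates $(X,w)$. So, outside a hypersurface in the space of $\ee(\xi)$, all solutions are saddle points and they form an unramified covering of degree $\det A$. Fix a path in $\Xi$ that avoids this hypersurface, starts where $\im\xi$ is large, and tends to $0$. Every saddle point $w$ of $\cD$ extends holomorphically to small $\xi$. It is therefore the continuation along this path of exactly one of the points \eqref{small}. The continuation fixes values of $Y$, $V_w$, $J_w$ and $\Psi_w=J_w\Phi_w$. For $m\equiv1\pmod{N_0}$, continuing $\Psi_\zeta(\ee(\kappa^\nu+\xi/m),h)$ by means of \eqref{psiz} also fixes a series $\Psi_{w,\zeta}(h)$.

Choose $\beta^*\in\beta+\bn_0^r$ with positive entries, and let $\psi^*$ be $\psi$ with $\beta^*$ in place of $\beta$. For a Laurent polynomial $f$ and $\xi\in\overline\Xi$, define
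\[
H^*_\nu[f](\xi,\tau)=\int_{[0,1]^g}\frac{\vartheta_\nu(u,\tau)\,f(\ee(u))}{\psi^*(\ee(\kappa+\xi);\ee(u))}\,du .
\]
Comparing Fourier coefficients shows that this equals $\langle(f/\psi^*)(\ee(A^{-1}\nu)e^{\ri v})\rangle$, where $h=2\pi\ri\tau$. For large $\im\xi$, the argument of Lemma \ref{lemroot} therefore gives
\begin{equation}\label{dual}
H^*_\nu[f]\sim e^{-V(x)/h}\,\Psi^*_w[f],\qquad\Psi_w^*[f]=\delta^{-1/2}\prod_s(1-X_s)^{\beta_s^*-1/2}\,\big(f(w)+O(h)\big),
\end{equation}
where $w$ is the point \eqref{small}. Each coefficient in the last bracket is a finite combination, over $S\otimes\bq$, of derivatives of $f$ with respect to $\log W$ at $w$.

Shifting the contour by $n\tau$, with $n\in\bz^g$, gives
\begin{equation}\label{shift}
\Psi_w^*[f]=\Psi^*_w\Big[q^{-A[n]/2}W^{-An}f(q^nW)\prod_s\big(\ee(\kappa_s+\xi_s)q^{\beta_s^*}W^{\ell_s}\big)_{\ell_s\cdot n}\Big].
\end{equation}
Each coefficient of this identity involves only a finite jet of $f$. Hence \eqref{shift} holds for all germs $f$ at $w$. It persists along our path by analytic continuation.

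\section{From $q=1$ to roots of unity of prime order}\label{sec3}
In this section the data are arbitrary.

\subsection{A $p$-adic integrality property}
We use a theorem of Kontsevich and Soibelman \cite[Section 6.1]{KS}; see also \cite{GSWZ}. It states that, for every symmetric integral matrix $M$,
\begin{equation}\label{KS}
\sum_{i\in\bn_0^r}\frac{(-q^{1/2})^{M[i]}x^i}{\prod_s(q)_{i_s}}=\prod_{i\ne0}\prod_{n\in\bz}(q^{n/2}x^i)_\infty^{c(i,n)},
\end{equation}
where the $c(i,n)$ are integers and only finitely many are nonzero for each $i$.

Let $p\nmid6N_0$ be a prime, and let $\hat S$ be the $p$-adic completion of $S$. The ring $S/p$ is a localization of $\mathbb F_p[Y]$, so it injects into $\mathbb F_p[[x]]$. Therefore
\begin{equation}\label{qexp}
\hat S\subset\bz_p[[x]],\qquad\hat S[1/p]\cap\bz_p[[x]]=\hat S .
\end{equation}
By \'etaleness and Hensel's lemma, $\varphi f(x)=f(x^p)$ defines an endomorphism of $\hat S$ with $\varphi f\equiv f^p\pmod p$. We interpret $q^\rho$, for $\rho\in\bz_p$, as a binomial series in $q-1$, and we put
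\[
D=\log H(x;\tau)-\frac1p\log H(x^p;p\tau).
\]
The factor $q^\lambda$ cancels here.

\begin{lemma}\label{dwork}
We have $(q-1)D\in\hat S[[q-1]]$.
\end{lemma}

\begin{proof}
Suppose first that $C/2$ and $\beta$ are integral. By \eqref{KS} with $M=I-C$, the series $q^{-\lambda}H$ is a product of integral powers of factors $(y)_\infty$ with $y=q^nx^i$. Here $n\in\bz$, since only integral powers of $q$ occur in $q^{-\lambda}H$. Each such factor contributes $-\sum_{p\nmid l}y^l/(l(1-q^l))$ to $D$. Thus
\begin{equation}\label{integral}
(q-1)D\in\bz_p[[q-1]][[x]].
\end{equation}
In general, the coefficient of $x^i$ in $(q-1)D$ is a quotient whose denominator is a polynomial in $q$ independent of $C$ and $\beta$. Its numerator lies in $\bz_p[[q-1]]$ and depends continuously on the entries of $C/2$ and $\beta$ in $\bz_p$. Ideals of $\bz_p[[q-1]]$ are closed, so \eqref{integral} follows by density.

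By Lemma \ref{lemroot} with $m=1$, we have at $q=e^h$
\begin{equation}\label{D1}
D=\frac{V-p^{-2}\varphi V}h+\frac1{2p}\log\frac{J^{2p}}{\varphi J^2}+\log\Phi(x,h)-\frac1p\log\Phi(x^p,ph).
\end{equation}
The last three terms have coefficients in $\hat S[1/p]$. In view of \eqref{qexp} and \eqref{integral}, it remains to show that $V-p^{-2}\varphi V\in\hat S$.

Put $T=\log(1-X)$ and $\mu=p^{-1}\varphi T-T\in\hat S^r$. From $X=xe^{CT}$ we get $X^p=e^{-pC\mu}\varphi X$. Taylor's formula, together with $\li_{-n}(\varphi X_s)\in\hat S$ for $n\ge0$, gives
\[
p^{-2}\sum_s\li_2(X_s^p)\equiv p^{-2}\sum_s\li_2(\varphi X_s)+\mu\cdot C(T+\mu)\pmod{\hat S}.
\]
Since $p^{-2}C[\varphi T]=C[T+\mu]$, it follows that
\[
V-p^{-2}\varphi V\equiv\sum_s\sum_{p\nmid l}\frac{X_s^l}{l^2}+\frac12C[\mu]\pmod{\hat S}.
\]
Modulo $p^n$, the inner sum equals $(1-X_s^{p^n})^{-1}\sum_{l<p^n,\,p\nmid l}X_s^l/l^2$, and $1-X_s^{p^n}$ is a unit of $\hat S$. So the inner sum lies in $\hat S$, as required.
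\end{proof}

\subsection{Transport of linear relations}
Consider finitely many saddle points. For each of them, choose roots $Y_s=(1-X_s)^{1/N_0}$ and $\sqrt\delta$. For convergent data we take the roots fixed in Section \ref{sec23}. By \eqref{saddle}, the coordinates of $x(Y)$ are $N_0$th roots of unity. Let $K$ be a Galois number field containing the chosen roots and all $N_0$th roots of unity.

Let $p$ be a large prime, and let $\zeta$ have order $p$. Specialize $S_p$ by sending $f(x^p)$ to $f(Y)$, and $x$ to the vector of $N_0$th roots of unity whose $p$th power is $x(Y)$. By Lemma \ref{lemroot}, this defines $\Psi_{w,\zeta}(h)\in\overline\bq[[h]]$ up to a $p$th root of unity. For convergent data and $p\equiv1\pmod{N_0}$, it agrees with the definition in Section \ref{sec23}.

Embed $\overline\bq$ in $\bc_p$. Let $\cO$ be the valuation ring of the completion of $K$, and let $\sigma\in\operatorname{Gal}(K/\bq)$ be the inverse of the Frobenius element. Evaluate $\hat S$ at the point $\sigma Y$. This sends $\varphi f$ to $f(Y)$, because the two resulting homomorphisms $S\to\cO$ agree on $x$ and agree modulo $p$. Lemma \ref{dwork} thus produces $D_w\in(q-1)^{-1}\cO[[q-1]]$ and $v_w\in\cO$ such that
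\begin{align}
D_w&=\frac{v_w}h+\frac1p\log\frac{(\sigma\Psi_w)(h)^p}{\Psi_w(ph)}&&\text{at }q=e^h,\label{at1}\\
\exp(pD_w)&=\frac{\Psi_{w,\zeta}(h)^p}{\Psi_w(ph)}&&\text{at }q=\zeta e^h.\label{atz}
\end{align}
Indeed, \eqref{at1} is the specialization of \eqref{D1}. By \eqref{asy}, the identity \eqref{atz} holds before specialization as an identity of power series in $x$ and $h$. Both sides lie in $\hat S[\zeta][1/p][[h]]$, since the exponential converges on $p(\zeta-1)^{-1}\hat S[\zeta]$. So it can be specialized too. In particular, $\Psi_{w,\zeta}(0)\ne0$.

\begin{proposition}\label{transport}
Let $\Psi_{w_1},\dots,\Psi_{w_k}$ be a minimal linearly dependent family, with $\sum_ia_i\Psi_{w_i}=0$ and $a_1=1$. Then the $a_i$ lie in a cyclotomic field $\bq(\ee(1/N))$. For every large prime $p\equiv1\pmod N$ and every $\zeta$ of order $p$, there are $p$th roots of unity $\omega_i$ such that
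\[
\sum_ia_i\omega_i\Psi_{w_i,\zeta}(h)=0 .
\]
Up to a scalar, this is the only linear relation among the $\Psi_{w_i,\zeta}$.
\end{proposition}

\begin{proof}
By minimality, $a_i\in K$. For the moment let $p$ be any large prime. Let $\mathcal F$ be the field of quotients of analytic functions on the disc $|q-1|\le|\zeta-1|$ in $\bc_p$, with the derivation $'=q\,d/dq$. Expansion at $q=e^h$ and expansion at $q=\zeta e^h$ both embed $\mathcal F$ in $\bc_p((h))$. We identify $\mathcal F$ with its image under the first embedding.

Put $u=(\sigma\Psi_w)'/\sigma\Psi_w$ and $E=D_w'+v_w/\log^2q$. Differentiating \eqref{at1} gives
\[
u(h)-(\sigma^{-1}u)(ph)=E.
\]
So $E\in\mathcal F$ is analytic for $|q-1|<|\zeta-1|$, and
\[
u=u(0)+\sum_{n\ge0}\Big((\sigma^{-n}E)(q^{p^n})-(\sigma^{-n}E)(1)\Big).
\]
The terms with $n\ge1$ are analytic on our disc and tend uniformly to zero. Hence $u\in\mathcal F$, and likewise $\Psi_w'/\Psi_w\in\mathcal F$.

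It follows that every derivative of $\Psi_{w_i}$ lies in $\mathcal F\,\Psi_{w_i}$. Differentiating the relation repeatedly gives a linear system over $\mathcal F$ for the vector $(a_i\Psi_{w_i})_i$. By minimality and the Wronskian criterion, this system has rank $k-1$. Therefore $\rho_i^*=\Psi_{w_i}/\Psi_{w_1}$ lies in $\mathcal F$. The same argument shows that $\rho_i=\sigma\Psi_{w_i}/\sigma\Psi_{w_1}$ lies in $\mathcal F$.

By \eqref{at1}, the logarithmic derivative of $\rho_i(q)^p/\rho_i^*(q^p)\in\mathcal F$ is
\[
p\,(D_{w_i}-D_{w_1})'+p\,(v_{w_i}-v_{w_1})/\log^2q .
\]
A logarithmic derivative cannot have a double pole at $\zeta$, so $v_{w_i}=v_{w_1}$. Then $D_{w_i}-D_{w_1}\in\cO[[q-1]]$, and
\[
\rho_i(q)^p=\rho_i^*(q^p)\exp\big(p(D_{w_i}-D_{w_1})\big)\qquad\text{in }\mathcal F.
\]
Expanding at $\zeta$ and using \eqref{atz}, we find $\rho_i(\zeta e^h)=\omega_i\Psi_{w_i,\zeta}/\Psi_{w_1,\zeta}$, with $\omega_i^p=1$ and $\omega_1=1$. The only relation among the $\rho_i$ is $\sum_i\sigma(a_i)\rho_i=0$. So the only relation among the $\Psi_{w_i,\zeta}$ is
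\[
\sum_i\sigma(a_i)\,\omega_i\Psi_{w_i,\zeta}=0 .
\]

In particular, $\sigma(a_i)\omega_i$ does not depend on the embedding of $\overline\bq$ in $\bc_p$. Since $K$ contains no root of unity of order $p$, neither does $\sigma(a_i)$. Thus $\sigma(a_i)$ depends only on the conjugacy class of $\sigma$. Every class occurs, by Chebotarev's theorem, so $a_i$ is fixed by all commutators. By the Kronecker--Weber theorem, the $a_i$ lie in some $\bq(\ee(1/N))$. Finally, $\sigma(a_i)=a_i$ when $p\equiv1\pmod N$.
\end{proof}

\section{Theta functions and continuation across the real axis}\label{sec4}
Let $\cD$ be convergent. Let $\Gamma$ be the principal congruence subgroup of level $N$, where $N$ is a multiple of $N_0$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, write $\epsilon=c\tau+d$. If $N$ is sufficiently divisible, the transformation law of theta functions \cite[Section 2]{Shimura} reads
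\begin{equation}\label{thetalaw}
\vartheta_\nu(u/\epsilon,\gamma\tau)=\upsilon_\gamma\,\epsilon^{g/2}\,\ee\big(cA[u]/2\epsilon\big)\,\vartheta_\nu(u,\tau),
\end{equation}
with a root of unity $\upsilon_\gamma$ independent of $\nu$. For $y\in\br$, put
\[
\Gamma^+_y=\{\gamma\in\Gamma:\ c>0,\ cy+d\ge1\},\qquad\Gamma^+=\Gamma_0^+ .
\]
For a Laurent polynomial $f$, define
\[
I_\gamma[f](\xi,\tau)=\sum_\nu H\big(\ee(\kappa^\nu+\xi/\epsilon);\gamma\tau\big)\,H_\nu^*[f](\xi,\tau).
\]

\subsection{Analytic continuation}
We recall some standard properties of Faddeev's function (see \cite{Faddeev} and \cite[Appendix A]{AK}), which we normalize as
\[
\phi(z,\epsilon)=\frac{(\ee(z/\epsilon);\ee(-1/\epsilon))_\infty}{(\ee(z);\ee(\epsilon))_\infty}.
\]
It continues meromorphically to $\epsilon\notin(-\infty,0]$, with poles only at $z\in-1-\bn_0-\bn_0\epsilon$. On a line $z=z_0+e^{-\ri\theta}t$ with $\theta=\pi/4$, it satisfies
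\begin{equation}\label{fad}
\phi=O(1)\quad(t\to-\infty),\qquad|\phi|\le|\ee(z^2/2\epsilon)|\,e^{O(t)}\quad(t\to+\infty),
\end{equation}
locally uniformly in $z_0$ and in $\epsilon$ near the positive axis. For fixed $z_0\in\bh$ and fixed $\epsilon\in\bh$ of small argument, \eqref{fad} holds uniformly for $0\le\theta\le\pi/4$. This last statement follows directly from the products and from Jacobi's imaginary transformation.

\begin{proposition}\label{cont}
If $\gamma\in\Gamma_y^+$ and $\xi\in\overline\Xi$, then $I_\gamma[f]$ extends holomorphically to a neighborhood of $(\xi,y)$.
\end{proposition}

\begin{proof}
Insert \eqref{thetalaw} in the integral for $H_\nu^*$, and sum over $\nu$ by \eqref{theta}. This produces the bilateral series with arguments $u/\epsilon$, $\gamma\tau$ and $\kappa+\xi/\epsilon$. Write its summation index as $j+cm$, with $j\in\{0,\dots,c-1\}^g$ and $m\in\bz^g$. Since $\gamma\tau=a/c-1/(c\epsilon)$, the term of the integrand with index $j+cm$ is the term with index $j$, evaluated at $u-m$. We unfold the sum over $m$ and replace $u$ by $u+j/c$. Up to a constant multiple of $\epsilon^{-g/2}$, we find that $I_\gamma[f]$ equals
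\begin{equation}\label{state}
\sum_j\ee\Big(\frac{aA[j]}{2c}\Big)\int_{\br^g}\ee\Big(-\frac{cA[u]}{2\epsilon}\Big)f\big(\ee(u+j/c)\big)\prod_s\phi_{s,j}(\xi_s+\ell_s\cdot u)\,du .
\end{equation}
Here, with $l=\ell_s\cdot j$,
\[
\phi_{s,j}(z)=\frac{\big(\ee(z/\epsilon+\kappa_s+\beta_s\gamma\tau+al/c);\ee(\gamma\tau)\big)_\infty}{\big(\ee(z+\kappa_s+\beta_s^*\tau+l/c);\ee(\tau)\big)_\infty}.
\]
Split both products into residue classes modulo $c$. For $0\le n<c$, let $n'$ be the least nonnegative residue modulo $c$ of the integer $(n+\beta_s^*)d-\beta_s-c\kappa_s-l$. Pairing the class $n$ of the denominator with the class $n'$ of the numerator, and using $\gamma\equiv I\pmod{N_0}$, we obtain
\[
\phi_{s,j}(z)=\prod_{0\le n<c}\phi\Big(z+\frac{(n+\beta_s^*)\epsilon-(n'+\beta_s)}c,\ \epsilon\Big).
\]
So the poles of $\phi_{s,j}$ satisfy $cz\in-(\beta_s^*+\bn_0)\epsilon-(1-\beta_s+\bn_0)$. We have $\beta_s^*(cy+d)+1-\beta_s\ge1$. Hence, for $\tau$ near $y$, every pole satisfies $\re z+\im z\le-1/(2c)$. If also $\tau\in\bh$, then every pole has $\im z<0$.

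Consequently, for $\tau\in\bh$ near $y$ and $0\le\theta\le\pi/4$, the contour $u=e^{-\ri\theta}v$, $v\in\br^g$, meets no pole. By \eqref{fad}, the integrand on this contour is at most
\[
\exp\Big(-\frac{\pi c}{|\epsilon|}\sin(2\theta+\arg\epsilon)\,Q(v)+O(1+|v|)\Big).
\]
By \eqref{conv} and Cauchy's theorem, we may take $\theta=\pi/4$ in \eqref{state}. This contour avoids the poles on a full neighborhood of $(\xi,y)$, and the integral converges uniformly there.
\end{proof}

\subsection{Taylor expansion at $\tau=0$}
For $\gamma\in\Gamma^+$, let $\hat I_\gamma[f]\in\bc[[h]]$ be the Taylor series of $I_\gamma[f](0,\tau)$ in $h=2\pi\ri\tau$. We extend $\hat I_\gamma$ to $f\in\bc[W^{\pm1}][[h]]$ coefficientwise.

\begin{proposition}\label{taylor}
For each saddle point $w$ there is $f_w\in\bc[W^{\pm1}][[h]]$ such that, for all $\gamma\in\Gamma^+$,
\begin{equation}\label{isolate}
\hat I_\gamma[f_w]=\exp\Big(\frac{cV_w}{2\pi\ri d}\Big)\Psi_{w,\zeta}\Big(\frac h{d\epsilon}\Big),\qquad\zeta=\ee(b/d).
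\end{equation}
If $\cD$ is regular, then $\hat I_\gamma[f]=\sum_w\hat I_\gamma[f_w]\,\Psi_w^*[f]$ for every $f$.
\end{proposition}

\begin{proof}
We have $\gamma\tau=b/d+\tau/(d\epsilon)$. Write $V_w(\xi)$ for $V(\ee(\kappa^\nu+\xi))$. For large $\im\xi$, let $\tau\to0$ along the imaginary axis. By \eqref{asy} and \eqref{dual}, the Taylor series of $I_\gamma[f](\xi,\tau)$ is
\begin{equation}\label{sum}
\sum_w\exp\Big(\frac{(\epsilon/d)V_w(d\xi/\epsilon)-V_w(\xi)}h\Big)\,\Psi_\zeta\Big(\ee(\kappa^\nu+\xi/\epsilon),\frac h{d\epsilon}\Big)\,\Psi_w^*[f],
\end{equation}
where $w$ runs over the points \eqref{small}. Each term is a power series in $h$. By Proposition \ref{cont}, the identity continues coefficientwise along our path. The term belonging to a saddle point of $\cD$ is holomorphic at $\xi=0$, and there it equals the right side of \eqref{isolate} times $\Psi^*_w[f]$. So the second assertion follows from the first.

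Some other terms of \eqref{sum} may be singular at $\xi=0$. We construct $f$ that kills all terms but one. Let $\cO_0$ be the ring of holomorphic germs at $\xi=0$, and put $\cR=\cO_0[W^{\pm1}]$. Take the unit vectors for $n$ in \eqref{shift}, and multiply $f$ by a polynomial that clears the denominators. This gives operators
\[
\nabla_j=P_j+O(h)\qquad(1\le j\le g),
\]
whose coefficients are differential operators over $\cR$, with $\Psi_{w'}^*\circ\nabla_j=0$ at every saddle point $w'$ along the path. Here $P_1,\dots,P_g\in\cR$ are the saddle point equations with denominators cleared.

Write $P_j=\sum_lP_{jl}\,(W_l-w_l(\xi))$ with $P_{jl}\in\cR$. By nondegeneracy, $\det(P_{jl})$ does not vanish at $w$. Divide it by its value at $W=w(\xi)$ to obtain $E\in\cR$. By Cramer's rule, each $E\cdot(W_l-w_l(\xi))$ lies in the ideal $(P_1,\dots,P_g)$. Hence so does $E(1-E)$, and $E$ vanishes at all the other saddle points.

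Put $\cR'=\cR[1/(1-E)]$, and consider the $\bc[[h]]$-linear map
\[
\cR[[h]]\oplus\cR'[[h]]^g\longrightarrow\cO_0[[h]]\oplus\cR'[[h]],\qquad(f,f_1,\dots,f_g)\longmapsto\Big(\Psi_w^*[f],\ f-\sum_j\nabla_jf_j\Big).
\]
We have $E=1$ at $w$, and $E=0$ in $\cR'/(P_1,\dots,P_g)$. So the map is surjective modulo $h$, and hence surjective. Choose a preimage of $(1,0)$. Then $\Psi_w^*[f]=1$. Elements of $\cR'$ are holomorphic at the other saddle points $w'$, so each coefficient of $\Psi_{w'}^*[f]$ vanishes near the end of the path. Letting $\xi\to0$ in \eqref{sum} proves \eqref{isolate} with $f_w=f|_{\xi=0}$.
\end{proof}

\section{The proof of the main theorems}\label{sec5}
Let $\cD_i$ and $w_i$ be as in Theorem \ref{main1}. A subscript $i$ refers to this pair. Put $n_0=\sum_i\det A_i$, and let $\cM$ be the field of meromorphic functions on $\bh$. For $\bm a\in\bc^k$, define
\begin{align*}
R(\bm a,\gamma)&=\big(a_iH_{i,\nu}(\gamma\tau)\big)_{i,\nu}\in\cM^{n_0}&&(\gamma\in\Gamma),\\
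\Lambda(\bm a,\gamma)&=\sum_ia_i\hat I_{i,\gamma}[f_{w_i}]\in\bc[[h]]&&(\gamma\in\Gamma^+).
\end{align*}
Let $\cN_{\bm a}$ be the $\cM$-span of the rows $R(\bm a,\gamma)$ with $\gamma\in\Gamma$. It is stable under the substitutions $\tau\mapsto\gamma\tau$.

\subsection{Spaces spanned by modular translates}

\begin{lemma}\label{cramer}
Suppose that $R(\bm a,\gamma)=\sum_jm_jR(\bm a_j,\gamma_j)$, where the rows on the right are independent and all the matrices lie in $\Gamma_y^+$. Then the $m_j$ are meromorphic at $y$. If $y=0$, then also $\Lambda(\bm a,\gamma)=\sum_jm_j\Lambda(\bm a_j,\gamma_j)$ in $\bc((h))$.
\end{lemma}

\begin{proof}
For fixed $\tau$, the $\vartheta_\nu$ of a datum are linearly independent. By the uniqueness of Fourier coefficients, the columns $(H^*_{i,\nu}[f_i](0,\tau))_{i,\nu}$ therefore span $\cM^{n_0}$ as the Laurent polynomials $f_i$ vary. The product of $R(\bm a,\gamma)$ with such a column is $\sum_ia_iI_{i,\gamma}[f_i](0,\tau)$, which is holomorphic at $y$. Cramer's rule gives the first assertion. For the second, take Taylor series at $0$ and apply the resulting identity to the coefficients of the $f_{w_i}$.
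\end{proof}

By a \emph{sector} we mean an open sector in $\br^2$ with vertex $0$ and angle less than $\pi$.

\begin{lemma}\label{sector}
For every sector $\Sigma$, the space $\cN_{\bm a}$ is spanned by those $R(\bm a,\gamma)$ for which the bottom row of $\gamma$ lies in $\Sigma$.
\end{lemma}

\begin{proof}
Let $\cN(\Sigma)$ be the span of these rows. Then $\dim\cN(\Sigma\gamma)=\dim\cN(\Sigma)$ for $\gamma\in\Gamma$. Given a second sector $\Sigma'$, choose $\gamma_1\in\Gamma$ whose first column pairs positively with $\overline\Sigma\setminus\{0\}$, and $\gamma_2\in\Gamma$ with bottom row in $\Sigma'$. For large $n$ we have
\[
\Sigma\,\gamma_1\begin{pmatrix}1&nN\\0&1\end{pmatrix}\gamma_2\subset\Sigma'.
\]
So all the $\cN(\Sigma)$ have the same dimension. Hence nested sectors give the same space, and then so do all sectors.
\end{proof}

\begin{lemma}\label{descent}
Any sum $\cN$ of spaces $\cN_{\bm a}$ has a basis with entries in $\cK$.
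\end{lemma}

\begin{proof}
The reduced echelon basis of $\cN$ is unique, so it is $\Gamma$-invariant. We must show that its entries are meromorphic at each cusp. We may represent the cusp by a rational number $y\ge0$.

By Lemma \ref{sector}, $\cN$ has a basis $R(\bm a_j,\gamma_j)$ with $\gamma_j\in\Gamma^+\subset\Gamma_y^+$. The entries in question are, up to sign, quotients of maximal minors $\Delta$ of this basis. Choose $M>0$ such that
\[
\gamma_y=\begin{pmatrix}1+My&-My^2\\M&1-My\end{pmatrix}\in\Gamma .
\]
Then $\Gamma_y^+\gamma_y\subset\Gamma_y^+$, and $\gamma_y$ acts on $s=-1/(M(\tau-y))$ by $s\mapsto s-1$. Express the rows $R(\bm a_j,\gamma_j\gamma_y)$ in our basis. By Lemma \ref{cramer}, all the minors satisfy one equation
\[
\Delta(s-1)=\varrho(s)\Delta(s),
\]
where $\varrho\ne0$ is meromorphic at $s=\infty$.

Write $s!$ for the gamma function at $s+1$. There is a function $\Delta_1=e^{\mu s}s^{\mu'}(s!)^m$ such that
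\[
\varrho_1(s):=\varrho(s)\Delta_1(s)/\Delta_1(s-1)=1+O(s^{-2}).
\]
For large $\im s$, the function $\Delta_0(s)=\Delta_1(s)\prod_{n\ge1}\varrho_1(s+n)$ is holomorphic, has no zeros, and solves the same equation as $\Delta$. So $\Delta/\Delta_0$ is holomorphic and periodic. By Lemma \ref{lemconv} and Stirling's formula, it is bounded by $e^{O(\im s)}$. It is therefore meromorphic at the cusp, and so is any quotient of two minors.
\end{proof}

\subsection{Removing the roots of unity}

\begin{lemma}\label{kummer}
Let $F\subset\bc$ be a finitely generated field. Let $\varepsilon_1,\dots,\varepsilon_k\in F^\times$, and assume that each $\varepsilon_i/\varepsilon_{i'}$ is $1$ or has infinite order. For a prime $p$, let $F_p$ be generated over $F$ by all $p'$th roots of the $\varepsilon_i$, for all primes $p'<p$. If $p$ is large, $p\nmid m$ and $t_i^p=\varepsilon_i^m$ for all $i$, then the distinct numbers among $t_1,\dots,t_k$ are linearly independent over $F_p$.
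\end{lemma}

\begin{proof}
Let $\zeta$ have order $p$. The degree $[F_p(\zeta):F]$ is prime to $p$. An element of infinite order in $F^\times$ is not a $p$th power in $F$ for large $p$. Taking norms, it is not a $p$th power in $F_p(\zeta)$ either. So, if $\varepsilon_i\ne\varepsilon_{i'}$, the Galois group over $F_p(\zeta)$ acts on $t_i$ and $t_{i'}$ by different characters. We may therefore assume that all the $\varepsilon_i$ are equal. The $t_i$ then differ by $p$th roots of unity. Since $k<p$, it suffices to show that $[F_p(\zeta):F_p]=p-1$.

The field $F$ is finite over a rational function field over $\bq$. For large $p$, the $p$-adic Gauss valuation is unramified in $F$, and the $\varepsilon_i$ are units above it. It is then unramified in $F_p$. Eisenstein's criterion shows that the $p$th cyclotomic polynomial is irreducible over $F_p$.
\end{proof}

We also need a case of the theorem of Green, Tao and Ziegler \cite{GT1,GT2,GTZ}. Consider $m$ integral affine-linear forms on $\bz^2$ whose linear parts have positive coefficients and are pairwise nonproportional. If their product has no fixed prime divisor, then they are simultaneously prime at $\gg T^2/\log^mT$ points of $[T,2T]^2$, for all large $T$. In particular, they take distinct and arbitrarily large prime values simultaneously.

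\begin{proposition}\label{key}
Let $N$ be sufficiently divisible. If $\sum_ia_i\Psi_{w_i}=0$, then $\Lambda(\bm a,\gamma)=0$ for all $\gamma\in\Gamma^+$. If the relation has minimal support, then the $V_{w_i}$ on its support are congruent modulo $\pi^2\bq$.
\end{proposition}

\begin{proof}
The relations of minimal support span all relations, and there are finitely many of them up to scalars. So we may assume that the whole family is minimally dependent. Choose $N$ such that Proposition \ref{transport} applies and every prime up to $n_0(n_0+1)$ divides $N$. We also require that each quotient of two of the numbers $\varepsilon_i=\exp(NV_{w_i}/2\pi\ri)$ is $1$ or has infinite order. These conditions pass to multiples of $N$.

Take $n_0+1$ disjoint sectors in the positive quadrant. By Lemma \ref{sector}, we can choose in each of them the distinct bottom rows of $n_0$ matrices $\gamma$ such that the $R(\bm a,\gamma)$ span $\cN_{\bm a}$. Denote all these matrices by $\gamma_j$, and their bottom rows by $(c_j,d_j)$.

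For $\bm t\in\bc^k$, write $\bm t\bm a=(t_ia_i)_i$. Consider the matrix with rows $R(\bm t_j\bm a,\gamma_j)$, where the $\bm t_j$ are variables. Its minors are polynomials in the $\bm t_j$, with coefficients in a finite-dimensional $\bc$-space of functions. After choosing a basis of that space, the vanishing of each minor becomes a system of polynomial equations over a finitely generated field $F$. We may assume that $F$ contains the $\varepsilon_i$.

Next consider the forms $c_jb+d_jd$, with $b\equiv0$ and $d\equiv1\pmod N$. Their product has no fixed prime divisor. This is clear for primes dividing $N$. Any other prime exceeds the number of forms, and the zeros of each form modulo that prime make up a line. Hence we can choose $b,d>0$ so that the numbers $p_j=c_jb+d_jd$ are distinct primes, as large as we please. In particular $\gcd(b,d)=1$. So $(b,d)$ is the second column of some $\gamma_*\in\Gamma$ with positive entries. Then $\gamma_j\gamma_*\in\Gamma^+$ has bottom row $(c_j',p_j)$, with $N\mid c_j'$ and $p_j\nmid c_j'$. Number the $\gamma_j$ so that the $p_j$ increase.

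By Propositions \ref{transport} and \ref{taylor}, there are vectors $\bm t_j$ with
\begin{equation}\label{twisted}
\Lambda(\bm t_j\bm a,\gamma_j\gamma_*)=0,\qquad t_{j,i}^{\,p_j}=\varepsilon_i^{-c_j'/N}.
\end{equation}
Moreover, the first condition determines $\bm t_j$ up to a scalar. Call $j$ \emph{good} if $R(\bm t_j\bm a,\gamma_j)$ lies in the span of the rows $R(\bm t_{j'}\bm a,\gamma_{j'})$ with $j'<j$. At most $n_0$ indices are not good.

Let $j$ be good. The vectors $\bm t$ for which $R(\bm t\bm a,\gamma_j)$ lies in that span form a subspace of $\bc^k$ containing $\bm t_j$. By the choice of $F$, this subspace is defined by linear equations over $F_{p_j}$. By Lemma \ref{kummer}, it contains the indicator vector $\bm t$ of each level set of $i\mapsto t_{j,i}$. Substitute $\gamma_*\tau$ for $\tau$, and apply Lemma \ref{cramer} and \eqref{twisted}. We obtain $\Lambda(\bm t\bm a,\gamma_j\gamma_*)=0$. So $\bm t$ is proportional to $\bm t_j$, which means that all coordinates of $\bm t_j$ are equal. By \eqref{twisted}, the $V_{w_i}$ are congruent modulo $\pi^2\bq$, and $\Lambda(\bm a,\gamma_j\gamma_*)=0$.

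In one of the $n_0+1$ sectors every index is good. The corresponding rows $R(\bm a,\gamma_j\gamma_*)$ span $\cN_{\bm a}$, because $\cN_{\bm a}$ is stable under $\gamma_*$. Lemma \ref{cramer} now gives $\Lambda(\bm a,\gamma)=0$ for all $\gamma\in\Gamma^+$.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
For $c\in N\bz$, put $\gamma^{(c)}=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ and $h_c=h/(1+c\tau)$. For $c>0$, \eqref{isolate} becomes
\begin{equation}\label{unip}
\hat I_{\gamma^{(c)}}[f_w]=e^{cV_w/2\pi\ri}\,\Psi_w(h_c).
\end{equation}
Each coefficient on the right is an exponential polynomial in $c$. Hence a linear relation over $\bc((h))$ among such series that holds for all positive $c\in N\bz$ holds for all $c\in N\bz$.

\begin{proof}[Proof of Theorem \ref{main1}]
The last assertion is contained in Proposition \ref{key}. Let $\mathcal A\subset\bc^k$ be the space of relations among the $\Psi_{w_i}$, and put $\cN=\sum_{\bm a\in\mathcal A}\cN_{\bm a}$. We claim that
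\[
R(\bm a,I)\in\cN\quad\Longleftrightarrow\quad\bm a\in\mathcal A .
\]
If $R(\bm a,I)\in\cN$, then $R(\bm a,\gamma^{(c)})\in\cN$. Lemmas \ref{cramer} and \ref{sector} and Proposition \ref{key} give $\Lambda(\bm a,\gamma^{(c)})=0$ for $c>0$. Passing to $c=0$ in \eqref{unip}, we get $\bm a\in\mathcal A$. The converse holds by definition.

By Lemma \ref{descent}, the annihilator of $\cN$ has a basis $\bm b^{(1)},\bm b^{(2)},\dots$ in $\cK^{n_0}$. Put
\[
G_i^{(l)}=\sum_\nu b_{i,\nu}^{(l)}H_{i,\nu}\in\cV(\cD_i).
\]
By the claim, $\bm a\in\mathcal A$ if and only if $\sum_ia_iG_i^{(l)}=0$ for every $l$. The nonzero elements of the $\bc$-span of the $G_i^{(l)}$ have only finitely many orders at $q=0$. Let $j(\tau)$ be the modular invariant. For a large integer $T$, the nonzero terms of $\sum_lj(\tau)^{Tl}\sum_ia_iG_i^{(l)}$ therefore have distinct orders, whatever $\bm a$ is. So the functions
\[
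G_i=J_{w_i}^{-1}\sum_lj(\tau)^{Tl}G_i^{(l)}
\]
satisfy exactly the same linear relations as the $\Phi_{w_i}$. In particular, they are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\cN=\cN_{(1,\dots,1)}$. Take $N$ so divisible that the space of $\cK$-linear relations among the $H_{i,\nu}$ has a $\Gamma$-invariant basis. These relations annihilate $\cN$. By Lemma \ref{descent}, they span its annihilator. Thus
\[
\dim_\cK\sum_i\cV(\cD_i)=\dim_\cM\cN .
\]
By Lemma \ref{sector} and the proof of Lemma \ref{cramer}, this number is the rank over $\bc((h))$ of the matrix $(\hat I_{i,\gamma}[f])$, with rows indexed by $\gamma\in\Gamma^+$ and columns by the pairs $(i,f)$. By multilinearity of minors, the rank does not change if we allow $f\in\bc[W^{\pm1}][[h]]$. By the last assertion of Proposition \ref{taylor}, it is the rank of the columns $(\hat I_{i,\gamma}[f_w])_\gamma$, where $w$ runs over all saddle points of all the $\cD_i$.

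Apply Proposition \ref{key} to the family of all pairs $(\cD_i,w)$. It shows that every linear relation among the $\Psi_w$ holds among these columns. So the rank is at most $\dim_\bc\sum_i\cW(\cD_i)$.

Conversely, take saddle points for which the $\Psi_w$ are linearly independent over $\bc$, and suppose that their columns are dependent. By \eqref{unip}, there is a relation
\[
\sum_wb_w(h)\,e^{cV_w/2\pi\ri}\,\Psi_w(h_c)=0\qquad(c\in N\bz)
\]
with $b_w\in\bc((h))$. Choose it with minimal support and with one coefficient equal to $1$. Replacing $h$ by $h_N$ and $c$ by $c-N$ gives another relation with the same support. Hence each $b_w(h_N)$ is a constant multiple of $b_w(h)$, and the leading terms show that $b_w(h_N)=b_w(h)$. Comparing the terms that follow the first nonconstant one, we see that $b_w$ must be constant. The case $c=0$ now contradicts the independence of the $\Psi_w$.
\end{proof}

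\section{Applications to closed expansions}\label{sec6}
\subsection{Proof of Theorem \ref{main3}}
We use the notation of Section \ref{sec3}.

(i) Let $\log(\Phi_w/\Phi_{w'})=\sum_{n\ge1}c_nh^n$ be a polynomial. By \eqref{at1}, on the disc $|q-1|<1$ in $\bc_p$ we have
\[
D_w-D_{w'}=\frac{v_w-v_{w'}}{\log q}+\mathrm{const}+\sum_{n\ge1}(\sigma c_n-p^{n-1}c_n)\log^nq .
\]
The left side is finite at $q=\zeta$, so $v_w=v_{w'}$. The last sum therefore lies in $\cO[[q-1]]$. It vanishes at all roots of unity of $p$-power order. By the Weierstrass preparation theorem it is zero, so $\sigma c_n=p^{n-1}c_n$ for every $n$. Since $\sigma$ has finite order, $c_n=0$ for $n\ge2$. Every element of $\operatorname{Gal}(K/\bq)$ occurs as $\sigma$, so $c_1\in\bq$.

(ii) By (i), we have $\Psi_w=J_we^{\rho h}$ with $\rho\in\bq$, and $e^{\rho h}$ belongs to a trivial datum. Proposition \ref{transport} shows that $J_w$ is cyclotomic. It also shows that $\Psi_{w,\zeta}(0)\in K(\zeta)^\times$ for infinitely many primes $p$.

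Let $\mathcal H$ be the field generated by all $p$th roots of all elements of $K$. Put
\[
\mathsf D_\zeta(y)=\prod_{0<l<p}(1-\zeta^ly)^l .
\]
In \eqref{psiz} we have $z\in\mathcal H^g$ and $y_s^p=X_s$. Taking the $p$th power of \eqref{psiz} at $h=0$, we see that $U(z)^{-p}=\prod_s\mathsf D_\zeta(y_s)$ is a $p$th power in $\mathcal H$. So is $\mathsf D_\zeta(1)$, as one sees by pairing $l$ with $p-l$.

By \eqref{saddle}, some nonzero multiple $n\sum_s[X_s]$ lies in the Bloch group $B(K)$. Calegari, Garoufalidis and Zagier \cite[Theorem 1.2 and Section 2]{CGZ} proved that, for all large $p$, the map
\[
[X]\longmapsto\mathsf D_\zeta(X^{1/p})/\mathsf D_\zeta(1)
\]
induces an injection of $B(K)/pB(K)$ into $\mathcal H^\times/\mathcal H^{\times p}$. Thus $n\sum_s[X_s]$ is divisible by infinitely many primes. Since $B(K)$ is finitely generated, this element is torsion. \qed

\subsection{Proofs of the corollaries}

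\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main3}, we have $\Phi_{w_1}=e^{\rho h}\Phi_{w_2}$ with $\rho\in\bq$. Let $\cD_2'$ be $\cD_2$ with $\lambda$ increased by $\rho$, so that $\cV(\cD_2')=q^\rho\cV(\cD_2)$. The first assertion is Theorem \ref{main1} for $\cD_1$ and $\cD_2'$.

The series $\Phi_w$ depends only on $X$, through rational functions over $\bq$. Under the additional hypotheses, conjugating the relation therefore gives $\cW(\cD_1)\subset\cW(\cD_2')$. Apply Theorem \ref{main2} to the pair $\cD_1,\cD_2'$ and to $\cD_2'$ alone. We obtain $\cV(\cD_1)\subset\cV(\cD_2')$, and the formula follows from \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Theorem \ref{main2}, applied to $\cD$ and the trivial datum with $\lambda=0$, gives
\[
\dim_\cK(\cV(\cD)+\cK)=\dim_\bc(\cW(\cD)+\bc).
\]
This proves the first assertion. If the vectors $X$ are conjugate and one $\Phi_w$ is closed, then Theorem \ref{main3} shows that all the $\Phi_w$ equal $e^{\rho h}$ for one $\rho\in\bq$. The second assertion follows from the first after a change of $\lambda$.
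\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Apply Theorem \ref{main2} to the trivial datum with $\lambda=0$, together with all direct sums of at most $n$ of the given data, with repetitions allowed. It shows that the polynomials of degree at most $n$ in the $H_\nu$ over $\cK$, and in the $\Phi_w$ over $\bc$, form spaces of equal dimension. For large $n$, this dimension is a polynomial in $n$ whose degree is the transcendence degree on either side.
\end{proof}

\end{document}
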